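\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}{Step}
\newcommand{\dd}{\hbox{-}}

\title{Sharp Bounds for Counting Paths in Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is $3$-free if all its directed cycles have length at least four. Seymour and Sullivan proved that such a digraph on $n$ vertices has at most $4n^4/75$ directed $4$-vertex paths, and gave examples with $(25/512-o(1))n^4$. We determine the exact maximum for every $n\ge4$ and show that the extremal digraph is unique. In particular, $4/75$ can be replaced by the optimal constant $25/512$. We also extend their bound of $n^3/16$ for induced $3$-vertex paths from circular interval digraphs to all orientations of claw-free graphs.
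\end{abstract}

\section{Introduction}

Our notation mostly follows Seymour and Sullivan \cite{SS}. Digraphs are finite, without loops or parallel edges, and $n\ge1$ denotes the number of vertices. We write $N^+(v)$ and $N^-(v)$ for the sets of out-neighbors and in-neighbors of $v$, and $G|X$ for the subdigraph of $G$ induced on $X$. A digraph is {\em $k$-free} if all its directed cycles have length greater than $k$. The number of directed $s$-vertex paths of $G$ is $P_s(G)$, and the number of these that are induced is $\tilde P_s(G)$.

Two vertices are {\em adjacent} if an edge joins them in either direction; this defines the {\em underlying graph}. An unordered pair of distinct non-adjacent vertices is a {\em non-edge}, and a set of pairwise non-adjacent vertices is {\em stable}. A graph or digraph is {\em claw-free} if no vertex is adjacent to all members of a stable set of size three.

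Our first result is about induced paths. Thomass\'e conjectured that $\tilde P_3(G)\le (n^3-n)/15$ for $2$-free $G$, and Bondy obtained the bound $2n^3/25$ (see \cite{SS} for both). Hladk\'y, Kr\'al' and Norin have announced that the constant $1/15$ is correct, as reported in \cite{CLP}. Seymour and Sullivan \cite{SS} proved the smaller bound $n^3/16$ for $2$-free {\em circular interval digraphs}. These are the digraphs with a circular order on the vertices in which $uv$ and $vw$ are edges whenever $uw$ is an edge and $u,v,w$ occur clockwise. In such a digraph $N^+(v)$ and $N^-(v)$ are cliques of the underlying graph, so the digraph is claw-free. In Section~\ref{clawsection} we show that this property alone is enough.

\begin{thm}\label{clawintro}
Every claw-free $2$-free digraph $G$ on $n$ vertices satisfies $\tilde P_3(G)\le n^3/16$.
\end{thm}

Our second and main result is about paths that need not be induced. With the Caccetta--H\"aggkvist conjecture \cite{CH} in mind, Seymour and Sullivan proved that $P_4(G)\le \frac4{75}n^4\approx .0533n^4$ for $3$-free $G$. Their argument gives $24P_4(G)\le n^4+56S$, where $S$ is the number of directed $4$-cycles, all of which are induced. A flag algebra result of Hu, Lidick\'y, Pfender and Volec, reported in \cite{BGK,GJKKS}, gives $S\le(\frac2{21}+o(1))\binom n4$. Together these yield
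\[
P_4(G)\le \left(\tfrac{11}{216}+o(1)\right)n^4\approx .0509n^4,
\]
which is the best bound we know how to extract from earlier work.

The best known lower bound comes from the following construction, given in \cite{SS} for $n$ divisible by four. For $n\ge4$, take disjoint acyclic tournaments $T_0,T_1,T_2,T_3$, where $T_i$ has $\lfloor (n+i)/4\rfloor$ vertices, and add all edges from $T_i$ to $T_{i+1}$ for each $i$ modulo $4$. Call the result $Q_n$. It is $3$-free, and $P_4(Q_n)/n^4$ tends to $25/512\approx .0488$. We prove that $Q_n$ is the only extremal digraph.

\begin{thm}\label{mainthm}
Every $3$-free digraph $G$ on $n\ge4$ vertices satisfies
\[
P_4(G)\le P_4(Q_n)<\frac{25}{512}\,n^4,
\]
and $P_4(G)=P_4(Q_n)$ only if $G$ is isomorphic to $Q_n$.
\end{thm}

Two ideas in the proof are taken from \cite{SS}. One is to compare the number of directed $4$-cycles with the number of $4$-sets that carry no spanning path. The other is to make this comparison by spreading weight evenly over the $4$-cycles with a given diagonal. (Reciprocal weights are also used to count cycles by Kr\'al', Norin and Volec \cite{KNV}.) In \cite{SS} the two quantities are estimated by separate inequalities. We use a single weighting, in which both vertices and $4$-sets pay for the cycles, and which loses nothing on $Q_n$. Section~\ref{numsection} contains the numerical inequality we need, and Section~\ref{p4section} the weighting. The proofs use no computer calculation and none of the results quoted above.

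\section{Induced $3$-vertex Paths in Claw-free Digraphs}\label{clawsection}

Theorem~\ref{clawintro} follows by applying the next statement to the underlying graph.

\begin{thm}\label{clawthm}
A claw-free graph on $n$ vertices has at most $n^3/16$ induced $3$-vertex paths. Equality holds if and only if its complement is triangle-free and regular of degree $n/4$.
\end{thm}

The following notation applies to any graph or digraph, and is used again in Section~\ref{p4section}. Let $\nu(v)$ be the number of non-edges containing $v$. For a non-edge $f=\{u,v\}$, let $k(f)$ and $z(f)$ be the numbers of other vertices adjacent to both and to neither of $u,v$, respectively, and let $\sigma(f)=\nu(u)+\nu(v)$. Inclusion--exclusion gives
\begin{equation}\label{sigma}
\sigma(f)=n-k(f)+z(f).
\end{equation}
Also
\begin{equation}\label{recip}
\sum_{\text{non-edges }\{u,v\}}\left(\frac1{\nu(u)}+\frac1{\nu(v)}\right)\le n,
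\end{equation}
since the left side is the number of vertices $v$ with $\nu(v)>0$.

\begin{lemma}\label{triplelemma}
If $f_1,f_2,f_3$ are the three non-edges in a stable triple of a claw-free graph, then
\[
\sum_{i=1}^3\frac{(2\sigma(f_i)-n)^2}{4\sigma(f_i)z(f_i)}>3.
\]
\end{lemma}

\begin{proof}
Let the triple be $\{v_1,v_2,v_3\}$, with $v_i\notin f_i$, and write $k_i,z_i,\sigma_i$ for $k(f_i),z(f_i),\sigma(f_i)$. Let $b$ be the number of vertices outside the triple with no neighbor in it. Let $a_i\ge1$ count $v_i$ together with the vertices whose only neighbor in the triple is $v_i$, and put $a=a_1+a_2+a_3$. Then $z_i=a_i+b$. No vertex has three neighbors in the triple, so $k_1+k_2+k_3=n-a-b$. By (\ref{sigma}), $\sum_i\sigma_i=2n+2a+4b$ and $\sigma_i<n+a+b$. Hence
\begin{align*}
12\sum_i\sigma_iz_i&<12a(n+a+b)+12b(2n+2a+4b)\\
&=(n+4a+8b)^2-(n-2a-4b)^2-12ab\ \le\ (n+4a+8b)^2.
\end{align*}
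Since $\sum_i(2\sigma_i-n)=n+4a+8b$, the Cauchy--Schwarz inequality gives
\[
\sum_i\frac{(2\sigma_i-n)^2}{4\sigma_iz_i}\ge\frac{(n+4a+8b)^2}{4\sum_i\sigma_iz_i}>3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clawthm}]
We count triples through degrees, in the spirit of Goodman \cite{Goodman}. The number of induced $3$-vertex paths is $I=\sum_fk(f)$, summed over non-edges. As $1/\nu(u)+1/\nu(v)\ge4/\sigma(f)$ for $f=\{u,v\}$, we obtain from (\ref{recip}) and (\ref{sigma}) that
\[
\frac{n^3}{16}-I\ \ge\ \sum_f\left(\frac{n^2}{4\sigma(f)}-k(f)\right)
=\sum_f\left(\frac{(2\sigma(f)-n)^2}{4\sigma(f)}-z(f)\right).
\]
The terms with $z(f)=0$ are non-negative. Divide every other term equally among the $z(f)$ stable triples containing $f$. By Lemma~\ref{triplelemma}, each stable triple receives a positive total. Thus $I\le n^3/16$.

If equality holds, then there is no stable triple, every vertex lies in a non-edge, and every non-edge $\{u,v\}$ has $\nu(u)=\nu(v)=n/4$. Conversely, under these conditions there are $n^2/8$ non-edges, each with $k(f)=n/2$, and so $I=n^3/16$.
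\end{proof}

\section{The Digraphs $Q_n$ and a Numerical Inequality}\label{numsection}

From now on $n\ge4$. As in \cite{SS}, a {\em square} is a directed cycle of length four. In a $3$-free digraph every square is induced, since a chord would create a shorter directed cycle. Its two non-edges are its {\em diagonals}. Call a set $X$ of four vertices {\em barren} if $G|X$ has no spanning directed path. Let $S(G)$ be the number of squares and $N(G)$ the number of barren sets.

A square has four spanning paths. Any other $4$-set in a $3$-free digraph induces an acyclic digraph, which has at most one. So for $3$-free $G$,
\begin{equation}\label{identity}
P_4(G)=\binom n4+3S(G)-N(G).
\end{equation}

We first evaluate this for $Q_n$. For integers $p\ge2$ define
\[
q(p)=\lfloor p^2/4\rfloor,\qquad h(p)=\frac{p}{q(p)},\qquad g(p)=4p^2-2q(p)-18p+22.
\]
If $\alpha,\gamma$ are positive integers with sum $p$, then
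\begin{equation}\label{split}
\alpha\gamma\le q(p),\qquad \frac1\alpha+\frac1\gamma\ge h(p),\qquad
8\binom{\alpha-1}2+6(\alpha-1)(\gamma-1)+8\binom{\gamma-1}2\ge g(p).
\end{equation}
(The left side of the third inequality is $4p^2-2\alpha\gamma-18p+22$.) In each case equality holds exactly when $|\alpha-\gamma|\le1$.

A $4$-set of $Q_n$ is a square when it meets all four tournaments, and is barren when it meets two opposite tournaments and no other. Opposite tournaments of sizes $\alpha,\gamma$ with $\alpha+\gamma=p$ therefore contribute
\[
\binom\alpha3\gamma+\binom\alpha2\binom\gamma2+\alpha\binom\gamma3=\frac{q(p)g(p)}{24}
\]
barren sets. Call $(s,t)$ {\em balanced} if $\{s,t\}=\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, and put
\[
F(s,t)=72q(s)q(t)-q(s)g(s)-q(t)g(t),\qquad \lambda=\frac1nF(\lfloor n/2\rfloor,\lceil n/2\rceil).
\]
We have shown that
\begin{equation}\label{Qn}
P_4(Q_n)=\binom n4+\frac{\lambda n}{24}.
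\end{equation}
For $n=4m$ this becomes
\begin{equation}\label{Q4m}
P_4(Q_{4m})=\tfrac12\left(25m^4-26m^3+11m^2-2m\right)<\tfrac{25}2m^4.
\end{equation}

Next we record some properties of $g$ and $h$. For $j\ge1$,
\begin{equation}\label{gvalues}
g(2j)=2(j-1)(7j-11),\qquad g(2j+1)=2(j-1)(7j-4).
\end{equation}
Hence $g$ is non-negative and non-decreasing, and $g(p+1)\le14q(p)$. From the definition,
\begin{equation}\label{gquad}
0\le g(p)-\left(\tfrac72p^2-18p+22\right)\le\tfrac12 .
\end{equation}
Also
\begin{equation}\label{hratio}
\frac{h(2j)}{h(2j+1)}=\frac{2j+2}{2j+1},\qquad \frac{h(2j+1)}{h(2j+2)}=\frac{2j+1}{2j}.
\end{equation}
So $h$ is decreasing while $(p-1)h(p)$ is non-decreasing, and for integers $z\ge0$,
\begin{equation}\label{hdrop}
\frac{h(p+z)}{h(p)}\ge\frac{p-1}{p-1+z}\ge1-\frac zp .
\end{equation}

For the rest of this section, $s,t\ge2$ are integers with $s+t\le n$. Define
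\[
\phi(s)=\frac{\lambda h(n-s)}{q(s)},\qquad \mu(s,t)=\frac{g(t)}{q(s)}+\frac{g(s)}{q(t)}.
\]

\begin{lemma}\label{baselemma}
We have $\lambda>0$ and $\phi(s)+\phi(t)+\mu(s,t)\ge72$, with equality exactly when $(s,t)$ is balanced.
\end{lemma}

\begin{proof}
Write $\Theta(s,t)=\phi(s)+\phi(t)+\mu(s,t)$, and suppose first that $s+t=n$. Then
\[
\Theta(s,t)-72=\frac{\lambda n-F(s,t)}{q(s)q(t)}.
\]
The number $q(s)q(t)$ is a product of four positive integers with sum $n$. For balanced $(s,t)$ these differ by at most one, so the product is then as large as possible. By (\ref{gvalues}), the difference $q(p+1)g(p+1)-q(p)g(p)$ equals $4j(j-1)(7j-2)$ for $p=2j$, and $4j(j+1)(7j-4)$ for $p=2j+1$. It is strictly increasing in $p$, so $q(s)g(s)+q(t)g(t)$ is smallest exactly when $(s,t)$ is balanced. This gives the inequality, and its equality case, when $s+t=n$.

For balanced $(s,t)$ we have $\mu(s,t)\le28$, because $g(p)\le g(p+1)\le14q(p)$. Thus
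\begin{equation}\label{44}
\phi(\lfloor n/2\rfloor)+\phi(\lceil n/2\rceil)\ge44,
\end{equation}
and in particular $\lambda>0$. Now let $2\le s<n/2$ and $j=\lfloor s/2\rfloor$. Then $q(s+1)/q(s)=(j+1)/j$. Since $n-s-1\ge2j$, (\ref{hratio}) gives $h(n-s-1)/h(n-s)\le(2j+1)/(2j)$. Hence $\phi(s+1)\le\frac{2j+1}{2j+2}\phi(s)$. So $\phi$ decreases on $2,\dots,\lceil n/2\rceil$, and (\ref{44}) implies $\phi(s)\ge22$. It follows that
\begin{equation}\label{phidrop}
\phi(s)-\phi(s+1)\ge\frac{\phi(s)}{2j+2}\ge\frac{11}{j+1}.
\end{equation}

Finally suppose $s+t<n$, with $s\le t$, and again let $j=\lfloor s/2\rfloor$. Then
\[
\mu(s+1,t)-\mu(s,t)=\frac{g(s+1)-g(s)}{q(t)}-\frac{g(t)}{(j+1)q(s)}
\le\frac1{q(s)}\left(g(s+1)-g(s)-\frac{g(s)}{j+1}\right).
\]
By (\ref{gvalues}), the right side equals
\[
\frac{36(j-1)}{j^2(j+1)}\quad\text{if }s=2j,\qquad\qquad \frac{4(7j-4)}{j(j+1)^2}\quad\text{if }s=2j+1.
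\]
Both are at most $9/(j+1)$, since $(j-2)^2\ge0$ and $9j^2-19j+16>0$. With (\ref{phidrop}) this gives $\Theta(s,t)>\Theta(s+1,t)$. Lemma~\ref{baselemma} follows by induction on $n-s-t$.
\end{proof}

We need a version of Lemma~\ref{baselemma} with extra parameters, which will count the vertices adjacent to neither end of a diagonal. Put $r=n-s-t$. For integers $0\le y\le t-2$ and $0\le\rho\le r$, define
\begin{align*}
R(s,t,y,\rho)&=g(t-y)+y(8s+4t-2y-10)+\rho(8s+4t-8),\\
\Psi(s,t,y,\rho)&=\frac{\lambda h(n-s+y+\rho)+R(s,t,y,\rho)}{q(s)}+\frac{12y}{t-1}.
\end{align*}
Each term of $R$ is non-negative, so $\Psi>0$.

\begin{lemma}\label{keylemma}
For all integers $0\le y\le t-2$, $0\le y'\le s-2$ and $0\le\rho,\rho'\le r$,
\[
\Psi(s,t,y,\rho)+\Psi(t,s,y',\rho')\ge72.
\]
If equality holds, then $(s,t)$ is balanced and $y=y'=0$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(s,t)$, $R=R(s,t,y,\rho)$, $\Psi=\Psi(s,t,y,\rho)$ and $p=n-s=t+r$. By (\ref{gquad}),
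\begin{equation}\label{Rbound}
R\ge\tfrac72t^2-18t+22+y(8s-3t+8)+\tfrac32y^2+\rho(8s+4t-8).
\end{equation}

\begin{step}\label{stepfar}
We may assume that $3t\le8s+9$, that $3s\le8t+9$, and that $\mu<72$.
\end{step}

Suppose $3t>8s+9$. Minimizing (\ref{Rbound}) over real $y$ gives
\[
R\ge\tfrac72t^2-18t+22-\tfrac16(3t-8s-8)^2.
\]
The right side has derivative $4t+8s-10>0$ with respect to $t$. At $t=(8s+8)/3$ its value is $(224s^2+16s-10)/9>18s^2\ge72q(s)$. So $\Psi>72$, and we are done. The case $3s>8t+9$ is symmetric.

We may therefore assume the first two inequalities, so that
\[
\kappa_1=\frac{8s-3t+9}{q(s)}+\frac{12}{t-1}\qquad\text{and}\qquad\kappa_2=\frac{8s+4t-8}{q(s)}
\]
are positive. We have $R\ge g(t)+y(8s-3t+9)+\rho(8s+4t-8)$. For $y=0$ this is the definition of $R$; for $y\ge1$ it follows from (\ref{Rbound}) and (\ref{gquad}), since $\frac32y^2-\frac12\ge y$. Thus
\begin{equation}\label{Psibound}
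\Psi\ge\phi(s)\frac{h(p+y+\rho)}{h(p)}+\frac{g(t)}{q(s)}+\kappa_1y+\kappa_2\rho .
\end{equation}
In particular $\Psi>g(t)/q(s)$, and by symmetry the sum in the lemma exceeds $\mu$. So we may assume $\mu<72$, which completes Step~\ref{stepfar}.

\begin{step}\label{stepL}
Let $L=p\,(\phi(s)+\phi(t))/\phi(s)$. If $r=0$ then $L=s+t$, and if $r\ge1$ then $L\ge s+t+2(s-1)/t$.
\end{step}

From the definition of $\phi$,
\[
L=t+r+\frac{q(t+r)}{q(t)}\,J,\qquad\text{where}\quad J=\frac{s\,h(s+r)}{h(s)}.
\]
This is $s+t$ when $r=0$, so let $r\ge1$. By (\ref{hdrop}), $J\ge s(s-1)/(s-1+r)$, which is at least $s-r$ and at least $(s-1)/r$. Also $q(t+r)\ge q(t)+rt/2\ge(1+2r/t)q(t)$. Therefore
\[
L\ge t+r+(s-r)+\frac{2r}t\cdot\frac{s-1}r,
\]
which completes Step~\ref{stepL}.

\begin{step}\label{stepk1}
$L\kappa_1+\mu>72$.
\end{step}

By (\ref{gquad}),
\[
(s+t)(8s-3t+9)+g(t)\ge8s^2+5s(t-1)+\tfrac12(t-9)^2+14s-\tfrac{37}2>8s^2+5s(t-1).
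\]
Using $L\ge s+t$, $\mu\ge g(t)/q(s)$ and $q(s)\le s^2/4$, we get
\[
L\kappa_1+\mu\ge32+\frac{20(t-1)}s+\frac{12s}{t-1}+12\ge44+2\sqrt{240}>72 .
\]

\begin{step}\label{stepk2}
If $r\ge1$, then $L\kappa_2+\mu\ge72$.
\end{step}

By Step~\ref{stepL}, $L\kappa_2\ge W/q(s)$, where
\[
W=\left(s+t+\frac{2(s-1)}t\right)(8s+4t-8)=8s^2+12st+\left[4t^2-8t-8+\frac{16(s-1)^2}t\right].
\]
The expression in square brackets is non-negative: it is $8(s-1)^2-8$ for $t=2$, and $4t^2-8t-8>0$ for $t\ge3$. So $L\kappa_2\ge32+48\tau$, where $\tau=t/s$. This suffices if $t\ge s$. If $s\ge6$, then $g(s)\ge10s^2/9$ by (\ref{gquad}), so $\mu\ge g(s)/q(t)\ge40/(9\tau^2)$. The inequality of arithmetic and geometric means then gives
\[
L\kappa_2+\mu\ge32+24\tau+24\tau+\frac{40}{9\tau^2}\ge32+3\sqrt[3]{2560}>72.
\]
Six pairs remain, and in each of them $W/q(s)\ge72$:
\[
\begin{array}{c|cccccc}
(s,t)&(3,2)&(4,2)&(4,3)&(5,2)&(5,3)&(5,4)\\ \hline
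W/q(s)&84&72&81&220/3&704/9&88
\end{array}
\]
This completes Step~\ref{stepk2}.

\medskip
Now let $\theta=(72-\mu)/(\phi(s)+\phi(t))$. By Step~\ref{stepfar} and Lemma~\ref{baselemma}, $0<\theta\le1$, and $\theta=1$ only if $(s,t)$ is balanced. By (\ref{hdrop}), the first term on the right of (\ref{Psibound}) is at least $\theta\phi(s)(1-(y+\rho)/p)$, and is strictly larger if $\theta<1$. Since $\theta\phi(s)/p=(72-\mu)/L$, Steps~\ref{stepk1} and~\ref{stepk2} give
\[
\Psi\ge\theta\phi(s)+\frac{g(t)}{q(s)}+y\left(\kappa_1-\frac{72-\mu}L\right)+\rho\left(\kappa_2-\frac{72-\mu}L\right)\ge\theta\phi(s)+\frac{g(t)}{q(s)}.
\]
Here we used that $\rho=0$ when $r=0$. Equality throughout requires $\theta=1$ and $y=0$. Adding the same inequality with $s,t$ exchanged, we find that the sum in the lemma is at least $\theta(\phi(s)+\phi(t))+\mu=72$, with equality only as stated.
\end{proof}

\section{The Maximum Number of $4$-vertex Paths}\label{p4section}

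In this section we prove Theorem~\ref{mainthm}. Fix a $3$-free digraph $G$ on $n\ge4$ vertices, and write $S=S(G)$ and $N=N(G)$. By (\ref{identity}) and (\ref{Qn}), the inequality $P_4(G)\le P_4(Q_n)$ is equivalent to
\begin{equation}\label{goal}
72S\le\lambda n+24N.
\end{equation}
We give weight $\lambda$ to each vertex and weight $24$ to each barren set. This weight is passed to the non-edges and then to the squares, and we show that every square ends up with at least $72$.

For a non-edge $f=\{u,v\}$, partition the other vertices into sets $K,U,V,Z$, consisting of those adjacent to both of $u,v$, to $u$ only, to $v$ only, and to neither. Put $M(u,v)=N^+(u)\cap N^-(v)$, so that $M(u,v)$ and $M(v,u)$ are disjoint subsets of $K$. The squares with diagonal $f$ correspond bijectively to the pairs in $M(u,v)\times M(v,u)$. A $4$-set $\{u,v,x,x'\}$ {\em pays} $f$ as follows:
\begin{enumerate}
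\item[(i)] $8$, if $x,x'$ are both in $U$ or both in $V$;
\item[(ii)] $6$, if one is in $U$, the other is in $V$, and they are non-adjacent;
\item[(iii)] $8$, if one is in $Z$ and the other is in $K$;
\item[(iv)] $4$, if one is in $Z$ and the other is in $U\cup V\cup Z$;
\item[(v)] $24$, if they are non-adjacent, and are both in $M(u,v)$ or both in $M(v,u)$.
\end{enumerate}
These cases are mutually exclusive, and in all other cases the set pays $f$ nothing.

\begin{lemma}\label{paylemma}
A barren set pays at most $24$ in total, and other $4$-sets pay nothing.
\end{lemma}

\begin{proof}
Let $X$ be a $4$-set making some payment, and let $H$ be the graph on $X$ whose edges are the non-edges of $G|X$. Rule (i) applies only when $H$ is a three-edge star or a triangle with a pendant edge, and rule (ii) only when $H$ is a $4$-cycle. Rules (iii) and (iv) require a triangle in $H$, and rule (v) requires $H$ to be a perfect matching. So the following list is complete.
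\begin{center}
\begin{tabular}{l|l|l}
$H$&rules&payments\\ \hline
three-edge star&(i)&$8+8+8$\\
$4$-cycle&(ii)&$6+6+6+6$\\
triangle and an isolated vertex&(iii)&$8+8+8$\\
triangle with a pendant edge&(i), (iii), (iv), (iv)&$8+8+4+4$\\
$K_4$ minus an edge&(iv)&$5\cdot4$\\
$K_4$&(iv)&$6\cdot4$\\
perfect matching&(v)&$24$
\end{tabular}
\end{center}
In the first six cases $G|X$ is disconnected or has a stable triple, so $X$ is barren. In the last case we may assume the edges of $G|X$ are $ux,ux',xv,x'v$. Then $X$ is again barren, and it pays nothing to $\{x,x'\}$, because $u\notin M(x,x')\cup M(x',x)$.
\end{proof}

For a non-edge $f=\{u,v\}$, let $w(f)$ be $\lambda/\nu(u)+\lambda/\nu(v)$ plus all payments to $f$ under rules (i)--(iv). Let $w'(f)$ be the sum of the payments to $f$ under rule (v). Both are non-negative, and by (\ref{recip}) and Lemma~\ref{paylemma},
\begin{equation}\label{supply}
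\sum_f\big(w(f)+w'(f)\big)\le\lambda n+24N.
\end{equation}

Given a square $\Gamma=a\dd b\dd c\dd d\dd a$, define its {\em classes} to be
\[
A=M(d,b),\qquad B=M(a,c),\qquad C=M(b,d),\qquad D=M(c,a).
\]
They contain $a,b,c,d$ respectively. They are pairwise disjoint: a vertex in two opposite classes would lie in a directed $2$-cycle, and a vertex $x$ in two consecutive classes, say $A$ and $B$, would give the triangle $x\dd c\dd d\dd x$. No $x\in A$ is adjacent to any $x'\in C$, since $x\dd b\dd x'\dd d\dd x$ is a square. The same holds for $B$ and $D$.

Let $y_a$ be the number of vertices of $A\setminus\{a\}$ not adjacent to $a$, and define $y_b,y_c,y_d$ in the same way. Set
\[
\omega_{ac}(\Gamma)=\frac{w(\{a,c\})}{|B||D|}+\frac{12y_a}{|C|}+\frac{12y_c}{|A|},\qquad
\omega_{bd}(\Gamma)=\frac{w(\{b,d\})}{|A||C|}+\frac{12y_b}{|D|}+\frac{12y_d}{|B|},
\]
and $\omega(\Gamma)=\omega_{ac}(\Gamma)+\omega_{bd}(\Gamma)$. This does not depend on which vertex of $\Gamma$ is called $a$.

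\begin{lemma}\label{sumlemma}
$\sum_\Gamma\omega(\Gamma)\le\lambda n+24N$, where the sum is over all squares.
\end{lemma}

\begin{proof}
Charge the terms
\[
\frac{w(\{b,d\})}{|A||C|}+\frac{12y_a}{|C|}+\frac{12y_c}{|A|}
\]
of $\omega(\Gamma)$ to the diagonal $\{b,d\}$, and the other three terms to $\{a,c\}$. Fix a non-edge $f=\{b,d\}$ that is a diagonal of some square. The sets $A$ and $C$ depend only on $b$ and $d$, and the squares with diagonal $f$ correspond to the pairs $(a,c)\in A\times C$. So the total charged to $f$ is
\[
w(f)+12\sum_{a\in A}y_a+12\sum_{c\in C}y_c .
\]
The last two terms add up to $24$ times the number of non-edges lying within $A$ or within $C$, and this is $w'(f)$. The lemma now follows from (\ref{supply}).
\end{proof}

\begin{lemma}\label{squarelemma}
Every square $\Gamma$ has $\omega(\Gamma)\ge72$. If equality holds, then $y_a=y_b=y_c=y_d=0$, the pair $(|B|+|D|,|A|+|C|)$ is balanced, and opposite classes differ in size by at most one.
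\end{lemma}

\begin{proof}
Let $s=|B|+|D|$, $t=|A|+|C|$ and $Y=(A\cup B\cup C\cup D)\setminus\{a,c\}$. Let $K,U,V,Z$ be the partition belonging to the non-edge $\{a,c\}$, with $u=a$ and $v=c$. Then
\[
B\cup D\subseteq K,\qquad A\setminus\{a\}\subseteq U\cup Z,\qquad C\setminus\{c\}\subseteq V\cup Z.
\]
Put $y=|Z\cap Y|=y_a+y_c$ and $\rho=|Z\setminus Y|$. Then $y\le t-2$ and $\rho\le n-s-t$. By (\ref{sigma}), $\nu(a)+\nu(c)\le n-s+y+\rho$. Since $h$ is decreasing, (\ref{split}) gives
\[
\frac1{\nu(a)}+\frac1{\nu(c)}\ge h(n-s+y+\rho).
\]

We next count payments to $\{a,c\}$ from three disjoint families of sets $\{a,c,x,x'\}$.

First take $x,x'\in (A\cup C)\setminus(Z\cup\{a,c\})$. The numbers $\alpha=|A\setminus Z|$ and $\gamma=|C\setminus Z|$ are positive and have sum $t-y$. There are no edges between $A$ and $C$, so by (\ref{split}), rules (i) and (ii) yield
\[
8\binom{\alpha-1}2+6(\alpha-1)(\gamma-1)+8\binom{\gamma-1}2\ge g(t-y).
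\]

Second, take $x,x'\in Y$ with at least one of them in $Z$. Rules (iii) and (iv) yield
\[
8ys+4y(t-2-y)+4\binom y2=y(8s+4t-2y-10).
\]

Third, take $x\in Z\setminus Y$ and $x'\in Y$. The same two rules yield $\rho(8s+4(t-2))$.

Altogether $w(\{a,c\})\ge\lambda h(n-s+y+\rho)+R(s,t,y,\rho)>0$. Since $|B||D|\le q(s)$ and $|A|,|C|\le t-1$, we conclude that
\[
\omega_{ac}(\Gamma)\ge\Psi(s,t,y,\rho),
\]
with strict inequality unless $|B||D|=q(s)$. In the same way $\omega_{bd}(\Gamma)\ge\Psi(t,s,y_b+y_d,\rho')$ for some $0\le\rho'\le n-s-t$, with strict inequality unless $|A||C|=q(t)$. Both assertions now follow from Lemma~\ref{keylemma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Lemmas~\ref{sumlemma} and~\ref{squarelemma} give (\ref{goal}), so $P_4(G)\le P_4(Q_n)$.

Suppose equality holds. Then $72S=\lambda n+24N>0$, so $G$ has a square, and every square has weight exactly $72$. Fix a square $a\dd b\dd c\dd d\dd a$ with classes $A,B,C,D$. By Lemma~\ref{squarelemma} the classes partition $V(G)$, and their sizes differ by at most one. If exactly two of them have the larger size, then these two are consecutive, because $(|B|+|D|,|A|+|C|)$ is balanced. So, up to rotation, the sizes are those of $T_0,T_1,T_2,T_3$.

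Let $a'\in A$. The square $a'\dd b\dd c\dd d\dd a'$ has classes $A$, $M(a',c)$, $C$, $M(c,a')$, and Lemma~\ref{squarelemma} applies to it as well. Hence $a'$ is adjacent to every other vertex of $A$, and $M(a',c)\cup M(c,a')=B\cup D$. Every vertex of $B$ is an in-neighbor of $c$, so $B\subseteq M(a',c)\subseteq N^+(a')$. Thus $G|A$ is a tournament, and all edges from $A$ to $B$ are present. The tournament is acyclic because it has no directed triangle. By symmetry the same holds for each class and its successor. There are no edges between opposite classes, so $G$ is isomorphic to $Q_n$.

It remains to bound $P_4(Q_n)$. Replace each vertex of $Q_n$ by four pairwise non-adjacent copies, and each edge by the $16$ corresponding edges. The result is a $3$-free digraph on $4n$ vertices with at least $256P_4(Q_n)$ directed $4$-vertex paths. By what we have just proved and (\ref{Q4m}),
\[
256P_4(Q_n)\le P_4(Q_{4n})<\tfrac{25}2n^4.\qedhere
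\]
\end{proof}

In a $3$-free digraph every directed $4$-vertex walk is a path, so minimum out-degree $\delta$ forces $P_4(G)\ge n\delta^3$. Theorem~\ref{mainthm} therefore gives $\delta<\frac18\sqrt[3]{25}\,n\approx.3655n$, in place of the value $.3764n$ obtained this way in \cite{SS}. As anticipated there, this gives no new bound for the Caccetta--H\"aggkvist conjecture; Hladk\'y, Kr\'al' and Norin \cite{HKN} proved $\delta<.3465n$.

\end{document}
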